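\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{Pseudoscalar meson dominance and the Goldberger--Treiman relation with photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best meson-dominance prediction of the charged pion-nucleon coupling carries a $0.5\%$ error from isospin breaking, and the radiative correction to $g_A$ alone is estimated to be several times larger. We derive the order-$\alpha$ correction to the Goldberger--Treiman relation through first order in the pion mass. The large pion-loop effects and all three-current correlators cancel. What remains is a closed expression plus one constant, given by a convergent two-current sum rule. Estimating this constant from data and a minimal hadronic ansatz, we find $g_{\pi^+pn}(1-\Delta_{\rm GT}^{\rm QCD})=12.955(21)$, which reduces the isospin-breaking error by a factor of three. Pseudoscalar meson dominance then gives $g_{\pi^+pn}=13.11(^{+6}_{-4})(2)_{\rm IB}$, in place of $13.14(^{+6}_{-4})(7)_{\rm IB}$.
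\end{abstract}

\section{Introduction}

The Goldberger--Treiman (GT) relation~\cite{GT} fixes the pion-nucleon coupling from two weak decays, up to the discrepancy
\begin{equation}
\Delta_{\rm GT}=1-\frac{M g_A}{g_{\pi^+pn}f_\pi},\qquad M=\frac{M_p+M_n}{2}.
\label{def}
\end{equation}
Ruiz Arriola and S\'anchez-Puertas~\cite{RS1} saturated the nucleon pseudoscalar form factor with the pion and its first excitations and obtained $g_{\pi NN}=13.21^{+0.11}_{-0.06}$. Their later analysis~\cite{RS2} corrects the short-distance behaviour and supersedes that value with
\begin{equation}
g_{\pi^+pn}=13.14(^{+6}_{-4})(7)_{\rm IB},\qquad
\Delta_{\rm GT}=1.26(^{+51}_{-34})(50)_{\rm IB}\,\%.
\label{old}
\end{equation}
The largest error on the coupling is the allowance for isospin breaking (IB). It exceeds the full error of the values extracted from nucleon-nucleon scattering, $13.25(5)$~\cite{Granada} and $13.23(4)$~\cite{RKE}.

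It is not obvious that even this allowance suffices. Cirigliano et al.~\cite{C22} found that the pion mass splitting shifts $g_A$ by $1.4$--$2.6\%$, as much as the whole discrepancy. A recent estimate of the full shift is $3.5(2.1)\%$~\cite{TY}, and it involves poorly known nucleon matrix elements of three currents~\cite{C24}. Ref.~\cite{RS2} argued that such effects should be left inside $g_A$. To settle the matter, the three couplings in Eq.~(\ref{def}) must be corrected together. Ando et al.~\cite{Ando} noted that this had not been done systematically, and we know of no later calculation.

We carry it out here. The result is Eqs.~(\ref{main})--(\ref{K}), which follow from current algebra and chiral perturbation theory (ChPT) without a hadronic model. A model enters only in the numerical estimate of Sect.~4. The method is Sirlin's~\cite{S78}, as is the fact that the electroweak logarithm is common to all semileptonic decays~\cite{S82}. Sum rules for the separate pion and nucleon couplings were given in Refs.~\cite{DM,C24}.

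The starting point is the divergence of the charged axial current in the presence of the photon field $A_\mu$~\cite{Adler},
\begin{equation}
\partial_\mu(\bar u\gamma^\mu\gamma_5 d)=(m_u+m_d)\,\bar u i\gamma_5 d+ieA_\mu\,\bar u\gamma^\mu\gamma_5 d .
\label{PCAC}
\end{equation}
We use Feynman gauge, denote the charged pion mass by $m$, and write $a=\alpha/4\pi$ and $\int_k=\int d^4k/(2\pi)^4$. Remainders $O(\alpha m^2)$ are in units of a hadronic scale and may contain logarithms.

\section{Pseudoscalar form factor with photons}

With photons present, the three couplings need definitions. For the weak ones we remove only the standard long-distance factors from the measured rates,
\begin{align}
\bar g_A^{\,2}&=\frac{5024.7\ {\rm s}}{\tau_n}\,\frac{\lambda^2}{1+3\lambda^2},\label{gbar}\\
\Gamma_{\pi\to\mu\nu(\gamma)}&=\frac{G_F^2\bar f_\pi^{\,2}}{4\pi}\,m\,m_\mu^2(1-x^2)^2\Big[1+\frac{\alpha}{\pi}F(x)\Big],\qquad x=\frac{m_\mu}{m}.\label{fbar}
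\end{align}
Here $\lambda$ is the measured axial-to-vector ratio in neutron decay. The constant in Eq.~(\ref{gbar}) contains phase space, the Fermi function and Sirlin's outer correction~\cite{S67,GS23}. Kinoshita's function~\cite{Kin} is
\begin{align}
F(x)={}&3\ln x+\frac{13-19x^2}{8(1-x^2)}-\frac{(8-5x^2)x^2\ln x}{2(1-x^2)^2}-2\ln(1-x^2)\nonumber\\
&-2\,\frac{1+x^2}{1-x^2}\big[\ln x\,\ln(1-x^2)+{\rm Li}_2(1-x^2)\big].
\end{align}
Thus $\bar g_A$ and $\bar f_\pi$ include $V_{ud}$ and all structure-dependent corrections.

The on-shell $\pi^+pn$ vertex is infrared divergent. With a small photon mass $m_\gamma$ it is linear in $\ln(m/m_\gamma)$, and we define $g_{\pi^+pn}$ by setting this logarithm to $1/2$. Section~3 shows that this is the convention used for the nuclear force. Finally, $\Delta_{\rm GT}^{\rm QCD}$ denotes the discrepancy in isospin-symmetric QCD with pion mass $m_{\pi^0}$.

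We split the photon propagator into a light and a heavy part,
\begin{equation}
\frac1{k^2}=\Big(\frac1{k^2}-\frac1{k^2-\Lambda^2}\Big)+\frac1{k^2-\Lambda^2},\qquad m\ll\Lambda\ll M .
\label{split}
\end{equation}
At order $\alpha$ their effects add. Powers of $\Lambda$ cancel in the sum and will be dropped.

Consider first the theory with the heavy photon and the weak loops only, and call its couplings $g_A^\Lambda$, $f^\Lambda$ and $g^\Lambda$. At small lepton momenta, the axial part of the $\nu n\to\ell p$ amplitude is proportional to $j_\rho H^\rho$, where $j_\rho$ is the lepton current and
\begin{equation}
H^\rho=G_1(t)S^\rho+G_2(t)\,q^\rho\,S\!\cdot\!q .
\end{equation}
Here $S^\rho$ is the nucleon spin, $q$ the momentum given to the nucleon and $t=q^2$. The pseudoscalar form factor $D=G_1+tG_2$ has the following properties.
\begin{enumerate}
\item It is normalized to $D(0)=g_A^\Lambda$.
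\item Its only singularity below the three-pion threshold is the pion pole. Hence, with $C(t)$ regular there,
\begin{equation}
D(t)=\frac{f^\Lambda g^\Lambda}{M}\Big[\frac{m^2}{m^2-t}-C(t)\Big],\qquad
C(0)=1-\frac{Mg_A^\Lambda}{f^\Lambda g^\Lambda}.
\label{D}
\end{equation}
\item At $\alpha=0$, $C(0)$ has no term linear in $m_d-m_u$.
\item Its order-$\alpha$ part has no term in $\ln m$ and no term linear in $m$:
\begin{equation}
C(0)=\Delta_{\rm GT}^{\rm QCD}+R(\Lambda)+O\big(\alpha m^2,\alpha^2,(m_d-m_u)^2\big),
\label{C0}
\end{equation}
with $R(\Lambda)$ independent of the quark masses.
\end{enumerate}
The first two properties define the couplings. The third holds because $u\leftrightarrow d$, followed by Hermitian conjugation, reverses $m_d-m_u$ and leaves $M$, $m$ and the three couplings unchanged.

The fourth extends a known property of the isospin limit~\cite{BL}. To prove it, count $e^2\sim m^2\sim p^2$ in heavy-baryon ChPT; the Lagrangians are listed in Ref.~\cite{C24}. Through relative order $p^3$ there are tree and one-loop graphs. Trees contribute to $C(0)$ a linear function of the quark masses and $e^2$. Loops are built from ${\cal L}_\pi^{(2)}$, ${\cal L}_{\pi N}^{(1)}$ and at most one vertex of ${\cal L}_{\pi N}^{(2)}$. These Lagrangians break chiral symmetry only through terms without derivatives: the pion potential, which includes the mass splitting, and the nucleon mass terms. The divergence of the axial current is therefore a sum of non-derivative operators $\pi,\pi^3,\dots$ and $\bar N\pi N,\dots$

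A loop with a nucleonic operator is already of relative order $p^3$. Its other vertices are then of leading order, it does not depend on $\vec q$, and it cannot produce $S\!\cdot\!q$.

For the pionic operators, the $\pi^3$ term and the pion self-energy give only tadpoles. The result is a pure pion pole times the irreducible $\pi NN$ vertex. In a one-loop vertex graph, $q$ can be routed along the nucleon line alone. Static propagators do not depend on $\vec q$, so in the Breit frame the graph is a polynomial in $\vec q$. Leading-order graphs have degree at most one. A vertex of ${\cal L}_{\pi N}^{(2)}$ adds at most one more power, since the $\vec p^{\,2}/2M$ part of the kinetic insertion cancels against the energy of the external nucleon. Parity then makes the vertex a constant times $S\!\cdot\!q$.

The loops thus change the position and the residue of the pole in Eq.~(\ref{D}) and leave $C$ untouched. Since the electromagnetic shift of $m_{\pi^0}^2$ is $O(\alpha m^2)$, Eq.~(\ref{C0}) follows. In particular, the percent-level terms of Ref.~\cite{C22} occur equally in $Mg_A^\Lambda$ and in $f^\Lambda g^\Lambda$.

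\section{Anatomy of the radiative correction}

Equation~(\ref{split}) leaves two regions to be treated.
\begin{enumerate}
\item Light photons see point-like hadrons, with minimal couplings and nucleon anomalous moments. Other structure is suppressed by two powers of the hadronic scale. These photons relate $g_A^\Lambda,f^\Lambda,g^\Lambda$ to $\bar g_A,\bar f_\pi,g_{\pi^+pn}$.
\item Heavy photons resolve the hadrons and determine $R(\Lambda)$.
\end{enumerate}

\paragraph{Light photons.}
For a particle of mass $m_i$ put $L_i=\ln(\Lambda^2/m_i^2)$ and $I_i=\ln(m_i^2/m_\gamma^2)$. The light propagator is a Pauli--Villars one, for which the on-shell constants are
\begin{align}
\sqrt{Z_\ell}&=1+a\big(I_\ell-\tfrac12L_\ell-\tfrac94\big),&
m_\ell^{\rm bare}/m_\ell&=1-a\big(3L_\ell+\tfrac32\big),\nonumber\\
\sqrt{Z_\pi}&=1+a\big(I_\pi+L_\pi-\tfrac34\big),&
\sqrt{Z_p}&=1+a\ln(\Lambda^2/m_\gamma^2).
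\label{Z}
\end{align}
With $1/k^2$ standing for the light propagator, we also need
\begin{align}
-ie^2\!\int_k\frac{1}{k^2[(k-q)^2-m^2]}&=a\Big[L_\pi+1+\frac{m^2-t}{t}\,y\Big],\qquad y=\ln\Big(1-\frac{t}{m^2}\Big),\label{B}\\
-ie^2\!\int_k\frac{1}{k^2(k^2-2k\!\cdot\!p_1)(k^2-2k\!\cdot\!p_2)}&=-\frac a2\int_0^1\frac{du}{P^2}\ln\frac{P^2}{m_\gamma^2},\qquad P=up_1+(1-u)p_2 .\label{tri}
\end{align}

By the lepton equation of motion, the weak pion vertex $j^\rho D_\rho\pi$ is a Yukawa coupling proportional to $m_\ell^{\rm bare}$. It is negligible in neutron decay, which then reduces to the decay of a static nucleon. The energy dependence of that correction is Sirlin's function $g_S$~\cite{S67}, entering the rate as $1+2ag_S$, so only a constant has to be found.

We fix the constant with the electron at rest and no energy left for radiation, where $g_S=3\ln(M/m_e)-27/4$. After the Coulomb term is removed, electron-proton exchange gives $a(L_e+1)$ from Eq.~(\ref{B}) and $-a(2I_e+4)$ from Eq.~(\ref{tri}). With Eq.~(\ref{Z}) the amplitude is corrected by $a(\frac32L_e-\frac{21}4)$. Subtracting $ag_S$ leaves
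\begin{equation}
\bar g_A=V_{ud}\,g_A^\Lambda\Big[1+a\Big(3\ln\frac\Lambda M+\frac32\Big)\Big].
\label{lightA}
\end{equation}

For pion decay we fix the constant at $x=1$, where radiation again vanishes and $F(1)=-3/4$. Pion-lepton exchange across the Yukawa vertex gives $a(L_\pi-2I_\pi+3)$. The bare mass and the two external legs bring the total to $-a(\frac32L_\pi+\frac32)$. Subtracting $2aF(1)$ leaves
\begin{equation}
\bar f_\pi=V_{ud}\,f^\Lambda\Big[1-3a\ln\frac\Lambda m\Big],
\label{lightf}
\end{equation}
in agreement with the point-like rate of Ref.~\cite{Carrasco}.

For $\pi^+(q)\,n\to p(p')$ with pseudovector coupling, a photon $k$ leaving the pion can end on the proton, the neutron or the contact vertex. Let $P=p'-q/2$. Under the integral, $\slashed k$ may be projected on $q$ and $P$. Between the spinors, $\slashed P\gamma_5\to0$ and $\slashed q\slashed k\gamma_5\to(k\!\cdot\!q-2k\!\cdot\!P)\gamma_5$. At $t=m^2$ the three graphs then sum to the relative correction
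\begin{equation}
-ie^2\int_k\frac1{k^2D_\pi}\Big[-1+\frac{2m^2+2D_\pi+2\kappa_Vk_\perp^2}{D_N}\Big],
\label{vertex}
\end{equation}
where $D_\pi=k^2-2k\!\cdot\!q$, $D_N=k^2-2k\!\cdot\!p'$, $k_\perp^2=k^2-(k\!\cdot\!q)^2/m^2$ and $\kappa_V=\kappa_p-\kappa_n=3.706$. Terms without a pion propagator, here and in the remaining vertex graphs, are $O(\Lambda/M)$.

The first term of Eq.~(\ref{vertex}) is $-a(L_\pi+1)$. The $2m^2$ term is the integral (\ref{tri}) with denominator $u^2M^2+(1-u)m^2$. Rescaling $u$ by $m/M$ gives $-a(\pi m/M)\ln(2m/m_\gamma)$.

In the magnetic term we use $2k\!\cdot\!q=k^2-D_\pi$ to replace $k_\perp^2/k^2$ by $1-k\!\cdot\!q/2m^2$, which integrates like $1/2$ at this order. This leaves $\kappa_V$ times the on-shell pion-nucleon bubble, whose term linear in $m$ is $-a\pi m/M$. (The related magnetic two-nucleon force is known from Ref.~\cite{Kaiser}.) Adding the external legs and setting $I_\pi=1$,
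\begin{equation}
g_{\pi^+pn}=g^\Lambda\Big\{1+a\Big[2\ln\frac\Lambda m+\frac14-\frac{\pi m}{M}\Big(\kappa_V+\frac12+\ln2\Big)\Big]\Big\}.
\label{lightg}
\end{equation}

To identify the convention, consider charged-pion exchange between static nucleons. Its relative corrections, in units of $a$, are
\begin{align*}
\text{two vertices:}\quad&-2L_\pi-2-2(m^2/t-1)\,y,\\
\text{pion self-energy:}\quad&2L_\pi+\tfrac52-2(m^2/t+1)\,y,\\
\text{proton legs:}\quad&2L_\pi+2I_\pi,\\
\text{photon between the nucleons:}\quad&\int_0^1\frac{2(t-m^2)(1-u)^2\,du}{m_\gamma^2+um^2-u(1-u)t}\\
&=-2I_\pi-2(1+m^4/t^2)\,y+2(1-m^2/t).
\end{align*}
They add up to $2(L_\pi+\frac14)-2(1+m^2/t)^2y+2(1-m^2/t)$. The last two terms are the $\pi\gamma$ potential of van Kolck et al.~\cite{vK} with no separate pole term. The first is the static correction to $g_{\pi^+pn}^2$ in Eq.~(\ref{lightg}). Our definition therefore absorbs the pole term into the coupling, as is done in Ref.~\cite{RKE}.

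\paragraph{Heavy photons.}
By Eq.~(\ref{C0}) we may set $m_u=m_d=0$ and let $q$ and the lepton momentum $p_\ell$ tend to zero. We divide all amplitudes by their common factor, so that the uncorrected $H^\rho$ is $\Gamma^\rho=S^\rho-q^\rho S\!\cdot\!q/q^2$. By Eq.~(\ref{D}), the pole-free part of $q\!\cdot\!H$ is then $-R\,S\!\cdot\!q$.

Let $J^\mu$ be the electromagnetic current and $J_5^\nu=\bar u\gamma^\nu\gamma_5d$. The tensor
\begin{equation}
T^{\mu\nu}=i\int d^4x\,e^{ikx}\langle p|T\,J^\mu(x)J_5^\nu(0)|n\rangle
\end{equation}
obeys $k_\mu T^{\mu\nu}=-\Gamma^\nu$ and $l_\nu T^{\mu\nu}=-\Gamma^\mu$, where $l=k+q$. For $k\ll M$ it is given by tree graphs. With $v$ the nucleon velocity and $v\!\cdot\!q=0$,
\begin{align}
T_0^{\mu\nu}&=-\frac{v^\mu}{v\!\cdot\!k}\Big(S^\nu-\frac{l^\nu S\!\cdot\!l}{l^2}\Big)-\frac{S^\mu l^\nu}{l^2}-\frac{S\!\cdot\!q}{q^2}\Big(g^{\mu\nu}-\frac{(q+l)^\mu l^\nu}{l^2}\Big),\nonumber\\
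g_{\mu\nu}T_0^{\mu\nu}&=\frac{S\!\cdot\!q}{q^2}\Big(\frac{q\!\cdot\!l}{l^2}-3\Big).
\label{T0}
\end{align}
For any $k^2=-Q^2$, the term of order $1/q$ follows from the soft-pion theorem,
\begin{equation}
T^{\mu\nu}=-\frac{S\!\cdot\!q}{q^2}\,w(Q^2)\Big(g^{\mu\nu}-\frac{k^\mu k^\nu}{k^2}\Big)+O(q^0).
\label{soft}
\end{equation}
Here $w$ is $Q^2$ times the vacuum $VV-AA$ correlator, normalized to $w(0)=1$.

The photon exchanged with the lepton adds to $j_\rho H^\rho$ the box
\begin{equation}
-ie^2\int_k\frac{\bar u_\ell\,(2p_{\ell\mu}-\gamma_\mu\slashed k)\gamma_\nu u_L}{(k^2-2k\!\cdot\!p_\ell)(k^2-\Lambda^2)}\,T^{\mu\nu},
\label{box}
\end{equation}
where $u_L$ is the neutrino spinor, and a similar box with the weak vector current. Write $\gamma_\mu\slashed k\gamma_\nu$ as $k_\mu\gamma_\nu+k_\nu\gamma_\mu-g_{\mu\nu}\slashed k$ plus its totally antisymmetric part. By parity, the axial current contributes to $H^\rho$ through the first three terms, and the vector current through the antisymmetric one. At $p_\ell=0$ the Ward identities turn the first three into
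\begin{equation}
ie^2\int_k\frac{-2\Gamma^\rho-q_\nu T^{\rho\nu}-k^\rho\,T^\mu{}_\mu}{k^2(k^2-\Lambda^2)} .
\label{three}
\end{equation}
The $\Gamma^\rho$ term, the lepton self-energy and the weak loops only rescale the amplitude, and $q\!\cdot\!\Gamma=0$. Three contributions to $R$ remain.

(i) Because of the pole in Eq.~(\ref{soft}), terms linear in $q$ or $p_\ell$ survive. Put $W=a\int dQ^2\,w/(Q^2+\Lambda^2)$. The second term of Eq.~(\ref{three}) adds $\frac34W$ to $R$. In Eq.~(\ref{box}), the numerator and the expanded denominator each give $\frac32\slashed p_\ell$ after contraction with the projector and angular averaging. Since $\bar u_\ell\slashed p_\ell u_L=-q\!\cdot\!j$, they add $-3W$. The total is $-\frac94W$.

(ii) Photons with both ends on the hadron involve three currents. We need only the divergence of this contribution, and by Eq.~(\ref{PCAC}) it is the two-current integral $ie^2\int_kT^\mu{}_\mu/(k^2-\Lambda^2)$. Together with the last term of Eq.~(\ref{three}), it adds to $q\!\cdot\!H$
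\begin{equation}
ie^2\int_k\frac{1-k\!\cdot\!q/k^2}{k^2-\Lambda^2}\,T^\mu{}_\mu
=ie^2\int_k\frac{T^\mu{}_\mu}{(k+q/2)^2-\Lambda^2}+\frac58\,a\,S\!\cdot\!q .
\label{trace}
\end{equation}
To obtain the right-hand side, expand to second order in $q$. After angular averaging of the second-order term, the two kernels differ by
\[
\frac{\Lambda^2\,k\!\cdot\!q}{k^2(k^2-\Lambda^2)^2}-\frac{\Lambda^2q^2}{4(k^2-\Lambda^2)^3}.
\]
This is concentrated at $k\sim\Lambda$, where Eq.~(\ref{T0}) applies, and the two terms give $\frac14$ and $\frac38$.

Now average over Euclidean directions at fixed $(k+q/2)^2=-Q^2$, and define $h$ by
\begin{equation}
\langle T^\mu{}_\mu\rangle=-S\!\cdot\!q\,\Big[\frac{3w(Q^2)}{q^2}+\frac{h(Q^2)}{Q^2}+\dots\Big],
\label{h}
\end{equation}
where the omitted terms vanish with $q$. The pole term reproduces the mass splitting $3a\int dQ^2\,w$ of Das et al.~\cite{Das}. The rest adds $a\int dQ^2\,h/(Q^2+\Lambda^2)-\frac58a$ to $R$. Equation~(\ref{T0}) gives $h(0)=\frac14$.

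(iii) The antisymmetric term is the usual inner $\gamma W$ box. It multiplies $S^\rho$ by $1+\frac a2\int dQ^2\phi_N/(Q^2+\Lambda^2)$, and the pion pole by the same expression with $\phi_\pi$. Gorchtein and Seng~\cite[Eqs.~(27), (28)]{GS21} expressed the nucleon term through the spin structure functions, including their elastic part:
\begin{equation}
\phi_N=\frac8{g_A}\int_0^1\frac{dx}{(1+z)^2}\Big[\frac{5+4z}{3}\,g_1^{p-n}-(z^2-1)\,g_2^{p-n}\Big],\qquad z^2=1+\frac{4M^2x^2}{Q^2}.
\end{equation}
By isospin, $\phi_\pi$ is proportional to $Q^2$ times the $\pi^0\gamma^*\gamma^*$ form factor. Both functions are matrix elements of one operator product, whose leading term is the axial current, so $\phi_\pi/\phi_N\to1$ at large $Q^2$. The Bjorken sum rule and the limit $Q^2F_{\pi\gamma^*\gamma^*}\to2f_\pi/3$ then fix
\begin{equation}
\phi_\pi=\frac{3Q^2}{2f_\pi}\,F_{\pi\gamma^*\gamma^*}(-Q^2,-Q^2).
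\end{equation}

Collecting the three contributions,
\begin{equation}
R(\Lambda)=a\int_0^\infty\frac{dQ^2}{Q^2+\Lambda^2}\Big[h-\frac94w+\frac{\phi_\pi-\phi_N}{2}\Big]-\frac58\,a .
\label{R}
\end{equation}
This integral converges. The leading term of the operator product cancels in $\phi_\pi-\phi_N$ to all orders in $\alpha_s$. In Eq.~(\ref{h}), the pseudoscalar operators of dimension three and five have the wrong chirality, and those of dimension four vanish by the equations of motion. Hence $w=O(Q^{-4})$ and $h=O(Q^{-2})$, up to logarithms.

\paragraph{The sum.}
At $Q^2=0$ the bracket in Eq.~(\ref{R}) equals $\frac14-\frac94=-2$, so $R$ contains $4a\ln\Lambda$. Equations~(\ref{lightA}), (\ref{lightf}) and (\ref{lightg}) supply $(-3-3+2)\,a\ln\Lambda$. The separation scale cancels, which checks the two independent calculations against each other. We arrive at
\begin{equation}
g_{\pi^+pn}\big(1-\Delta_{\rm GT}^{\rm QCD}\big)=\frac{M\bar g_A}{\bar f_\pi}\,(1+\delta),
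\label{main}
\end{equation}
where, up to $O(\alpha m^2,\alpha^2,(m_d-m_u)^2)$,
\begin{align}
\delta&=\frac{\alpha}{4\pi}\Big[K-\ln\frac Mm-\frac{15}{8}-\frac{\pi m}{M}\Big(\kappa_V+\frac12+\ln2\Big)\Big],\label{delta}\\
K&=\int_0^\infty\frac{dQ^2}{Q^2}\Big[h-\frac94w+\frac{\phi_\pi-\phi_N}{2}+2\,\theta(M^2-Q^2)\Big].\label{K}
\end{align}
No value of $V_{ud}$, or of the separate inner corrections to the two decays, is needed. Numerically,
\begin{equation}
\delta=(-0.352+0.058\,K)\,\%.
\label{num}
\end{equation}

\section{Minimal hadronic ansatz}

The small coefficient in Eq.~(\ref{num}) means that a rough value of $K$ is enough. The errors assigned in this section are model estimates, not bounds.

For $w$ we keep the $\rho$ and the $a_1$ with Weinberg's sum rules and $m_{a_1}^2=2m_\rho^2$~\cite{Wein},
\begin{equation}
w=\frac{2m_\rho^4}{(Q^2+m_\rho^2)(Q^2+2m_\rho^2)},\qquad
\int_0^\infty\frac{dQ^2}{Q^2}\big[w-\theta(M^2-Q^2)\big]=\ln\frac{m_\rho^2}{2M^2}=-1.077 .
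\end{equation}
This ansatz overestimates the pion mass splitting by $15\%$. Allowing $20\%$ on $m_\rho^2$, the contribution to $K$ is $2.42(45)$.

For $\phi_\pi$, the lowest rational form with the correct anomaly and asymptotic limits~\cite{MSP} is $Q^2/(Q^2+8\pi^2f_\pi^2/3)$. It gives $\frac12\int dQ^2\phi_\pi/Q^2=1.15$ below $2\,{\rm GeV}^2$, to which we assign $10\%$. The elastic and inelastic data analysed in Ref.~\cite{GS21} give $3.1(1)$ for the same integral of $\phi_N$. Above $2\,{\rm GeV}^2$ only power corrections survive in the difference, and we allow $0.1$ for them. The contribution to $K$ is $-2.0(2)$.

The function $h$ has not been measured. We model it by three terms.
\begin{enumerate}
\item The low-energy value $h(0)=\frac14$ is continued as $w/4$. This contributes $-0.27$.
\item The pion pole in Eq.~(\ref{trace}) falls as $1/t$, whereas quark counting suggests $1/t^2$. As in Ref.~\cite{RS2}, we restore this behaviour with the $\pi(1300)$, through a factor $1/(1-t/m_{\pi'}^2)$. The contribution is $(m^2-m_{\pi^0}^2)/(a\,m_{\pi'}^2)=1.29$. As its error we take the change $2.3$ found on lowering $m_{\pi'}$ all the way to $m_\rho$.
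\item The nucleon pole is enhanced by the magnetic moment $\mu_V=1+\kappa_V$. For static nucleons, with a common magnetic and axial form factor $G$, it gives
\[
T^\mu{}_\mu=i\pi\delta(k^0)\,\frac{\mu_V}{2M}\big[\vec S\!\cdot\!\vec k+(\vec S\!\cdot\!\hat l)(\hat l\!\cdot\!\vec k)\big]\,G(k)\,G(l).
\]
At fixed $|\vec k+\vec q/2|$ the bracket averages to $-\vec S\!\cdot\!\vec q/3$. The contribution is therefore $-(2\mu_V/3M)\int_0^\infty dk\,G^2$, or $-1.48$ for a dipole of mass $0.9$~GeV. We assign $50\%$ for recoil and the $\Delta(1232)$.
\end{enumerate}
With errors added in quadrature, $K=0.0(2.5)$. For the omitted orders we add half of the term linear in $m$ in Eq.~(\ref{delta}), and obtain
\begin{equation}
\delta=-0.35(16)\,\%.
\end{equation}

The PDG values~\cite{PDG} $\tau_n=878.4(5)$~s, $\lambda=1.2754(13)$ and $\Gamma_{\pi\to\mu\nu(\gamma)}=2.5281(5)\times10^{-17}$~GeV, with $F(m_\mu/m)=-1.580$, give $\bar g_A=1.2580(4)$ and $\bar f_\pi=90.85(1)$~MeV. Hence $M\bar g_A/\bar f_\pi=13.001(5)$ and
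\begin{equation}
g_{\pi^+pn}\big(1-\Delta_{\rm GT}^{\rm QCD}\big)=12.955(21).
\label{final}
\end{equation}

The discrepancy in Eq.~(\ref{old}) refers to the charged pion mass. Multiplying it by $m_{\pi^0}^2/m^2$ gives $\Delta_{\rm GT}^{\rm QCD}=1.18(^{+48}_{-32})\%$; the part removed is the second term of our model for $h$. Pseudoscalar meson dominance then predicts
\begin{equation}
g_{\pi^+pn}=13.11(^{+6}_{-4})(2)_{\rm IB}.
\label{gfinal}
\end{equation}
With $g_A=1.2754$ and $f_\pi=92.3$~MeV held fixed in Eq.~(\ref{def}), this is $\Delta_{\rm GT}=1.03(^{+48}_{-32})(16)_{\rm IB}\%$.

Equation~(\ref{final}) can also be read in the other direction. The chiral analysis of nucleon-nucleon scattering~\cite{RKE} finds $(m\,g_{\pi^+pn}/2M)^2/4\pi=0.0769(5)$, which implies
\begin{equation}
\Delta_{\rm GT}^{\rm QCD}=2.05(32)_{NN}(16)_{\rm IB}\,\%.
\end{equation}
This number can be compared directly with isospin-symmetric lattice calculations.

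\section{Conclusions}

The GT relation is much less sensitive to photons than $g_A$ itself. Through order $\alpha m$, the pion loops and the three-current correlators cancel, and the correction is given by Eqs.~(\ref{main})--(\ref{K}). With our estimate of $K$, the isospin-breaking error falls from $0.50\%$ to $0.16\%$. The total error of the meson-dominance coupling falls from $^{+0.09}_{-0.08}$ to $^{+0.07}_{-0.05}$.

The prediction moves down by $0.03$, so radiative corrections do not explain its difference from the nucleon-nucleon value, now about $1.5$ standard deviations. We have not improved the hadronic error in Eq.~(\ref{gfinal}), which is taken from Ref.~\cite{RS2} and now dominates. The remaining electromagnetic error comes mainly from $h$, a Euclidean two-current matrix element that could be computed in lattice QCD without photons.

\end{document}
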